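\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\textbf{Characterization of the protected BRST invariant local composite operators in Higgs models}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BRST invariant operators $(O,V_\mu)$ describing the Higgs particle and the massive vector boson of the $U(1)$ Higgs model are known to be protected: they need no renormalization factors other than those of the action. We prove the converse. Among the gauge invariant local operators of any dimension and spin whose free limit is built from the scalar field, only the identity, $O$, $V_\mu$ and their derivatives are protected. For an arbitrary compact gauge group, we determine which Higgs particles and longitudinal gauge bosons are created at weak coupling by protected operators. The proof rests on a closed formula for the coefficient of $\zeta(3)$ in the three-loop mixing matrix of all operators at zero gauge coupling. This coefficient is a positive semidefinite matrix with an explicit kernel, and by Ap\'ery's theorem nothing else can cancel it. Operators are assumed to have rational coefficients, a restriction which is needed only when the mass renormalization takes part.
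\end{abstract}

\section{Introduction}

In the gauge invariant description of the Higgs mechanism \cite{FMS}, the particles of the $U(1)$ Higgs model are created by the composite operators
\begin{equation}
O=\varphi^*\varphi-\frac{v^2}{2}\;,\qquad V_\mu={\rm Im}\,(\varphi^*D_\mu\varphi)\;. \label{OV}
\end{equation}
Capri, Justo, Palhares, Peruzzo and Sorella \cite{Capri} proved that these operators are renormalizable to all orders and that Ward identities fix their $Z$ factors. The factor of $O$ is that of the mass term, while $V_\mu$ needs only a counterterm proportional to $(Z_A-1)\partial_\nu F_{\nu\mu}$. We shall call operators of this kind \emph{protected}. The identities were exploited further in \cite{DPS} and extended to the groups $SU(2)$ \cite{SU2} and $SU(2)\times U(1)$ \cite{EW}. Vector operators of dimension four in the adjoint $SU(2)$ model were examined in \cite{Adj}.

Each of these works deals with a few chosen operators. However, infinitely many gauge invariant operators create the same particles, for instance $(\varphi^*\varphi)^n$, $(\varphi^*\varphi)^nV_\mu$ and their analogues with any number of derivatives. One would like to know which of them are protected. Finding a Ward identity settles this question in one direction only, and explicit calculations, which now reach five loops in scalar theories \cite{HHKR,HKR}, cover finitely many operators or special families. The closest general results are the link between the conservation and the non-renormalization of dimension three currents \cite{JO,BKRV}, and the positivity of the one-loop anomalous dimensions of the $O(N)$ model \cite{KWP}. To our knowledge, no characterization valid for all dimensions and spins has been given.

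The aim of this paper is to provide one. With the definitions of Section 2, the results are the following.
\begin{itemize}
\item For any compact gauge group, a term with three or more scalars in the free limit of a protected operator contains at most one undifferentiated scalar (Theorem \ref{T1}).
\item Consequently, at leading order, protected operators of arbitrary dimension create no Higgs particle or longitudinal gauge boson beyond those created by the scalar bilinears and by the currents of the global symmetry (Theorem \ref{T2}).
\item In the $U(1)$ model, the list $(O,V_\mu)$ of \cite{Capri} is complete among all operators whose free limit is built from the scalar field (Theorem \ref{T3}).
\end{itemize}
A one-loop argument cannot give these results. For example, at $e=0$ the one-loop anomalous dimension of $(\varphi^*\varphi)^n$ is an integer multiple of that of the mass term, for every $n$. The obstruction we use appears at three loops and is arithmetic. It has long been known that $\zeta(3)$ enters through the tetrahedron graph \cite{CKT}. We compute its coefficient for an arbitrary operator and find its kernel.

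Section 2 contains the model and the definitions. Section 3 recalls why the known operators are protected. The three-loop formula is stated and checked in Section 4, and the theorems are proved in Section 5. Section 6 collects our conclusions. The Feynman graphs are evaluated in two Appendices.

\section{The model and its protected operators}

\subsection{The action}

Let $G$ be a compact group acting orthogonally on $N$ real scalars $\phi_a$, with no singlet among them. We consider
\begin{equation}
S=\int d^4x\left[\frac14F_{\mu\nu}F_{\mu\nu}+\frac12(D_\mu\phi)^2+\frac12M_{ab}\phi_a\phi_b+\frac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\right]+S_{\rm gf}\;, \label{S}
\end{equation}
in the Landau gauge, with gauge couplings collectively denoted by $g$. The matrix $M$ ranges over the space $\mathfrak s$ of all $G$-invariant symmetric matrices. The tensor $\lambda$ ranges over the space $\mathcal Q$ of all quartics invariant under $G$ and under a given, possibly trivial, global group commuting with $G$. The space $\mathcal Q$ always contains the $O(N)$ line
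\begin{equation}
\lambda_{abcd}=\hat\lambda\,(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})\;. \label{line}
\end{equation}
Let $\mathfrak k$ be the Lie algebra of the antisymmetric matrices which commute with $G$ and leave every $\lambda\in\mathcal Q$ invariant. The operators (\ref{OV}) generalize to
\begin{equation}
O^Y=\tfrac12\,\phi^TY\phi\quad(Y\in\mathfrak s)\;,\qquad V^X_\mu=(X\phi)\cdot D_\mu\phi\quad(X\in\mathfrak k)\;.
\end{equation}
The model of \cite{Capri} has $N=2$, $g=e$, $\hat\lambda=\lambda$ and $M=-\lambda v^2/2$.

We use the $\overline{\rm MS}$ scheme in $d=4-\varepsilon$ and count loops with $\kappa=\hbar/16\pi^2$. Bare quantities carry a subscript $0$, and $M_0=Z_M M$, where $Z_M$ is a linear map on $\mathfrak s$. The counterterms are polynomial in $M$ and do not depend on the vacuum. They can therefore be computed with unshifted massless fields, treating $M$ as an insertion.

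\subsection{Definition of the protected operators}

Gauge invariant operators close under renormalization modulo equations of motion and BRST exact terms \cite{JL}. We always work modulo such terms. Choose a basis $\mathcal E_i$ which includes the evanescent operators and the total derivatives of the $O^Y$, and write
\begin{equation}
\mathcal E_{i,0}=\sum_j\mathcal Z_{ij}\,[\mathcal E_j]\;,
\end{equation}
where the $[\mathcal E_j]$ are minimally renormalized. A combination of the $[\mathcal E_j]$ is \emph{finite} if its coefficients have no pole in $\varepsilon$.

An operator is a finite sum $\mathcal O=\sum_iC_i(\varepsilon,g,\lambda,M)\,\mathcal E_i$, where the $C_i$ are power series independent of $\kappa$. Its dimension and spin are arbitrary. We denote by $\mathcal O_0$ the same expression in bare fields and bare parameters. The operator is \emph{protected} if
\begin{equation}
Z_g\,\mathcal O_0+\mathcal L\quad\text{is finite.} \label{prot}
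\end{equation}
Here $Z_g$ is any product of powers of the renormalization factors of the gauge couplings. The counterterm $\mathcal L$ is any combination of the identity, of Abelian field strengths and their derivatives, and of total derivatives of the $O^Y$. Its coefficients are power series in the parameters, with arbitrary poles in $\varepsilon$. The first two kinds of terms in $\mathcal L$ are the mixings met in \cite{Capri}, and the third allows for the improvement of the energy-momentum tensor.

Let $c$ be the lowest degree in $M$ occurring in $\mathcal O$. The \emph{free limit} $\Psi$ of $\mathcal O$ is its part of degree $c$, taken at $\varepsilon=g=\lambda=0$ on the solutions of the free massless field equations. For instance, $M\varphi^*\varphi$ has $c=1$ and $V_\mu$ has $c=0$.

We assume that, in a suitable basis, the kinetic term, the tensors parametrizing $M$ and $\lambda$, and the numerical coefficients of $\mathcal O$ are rational, or lie in $\mathbb Q(i)$. We shall see that this assumption is unnecessary for $c=0$.

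In the $U(1)$ model one may also multiply $\mathcal O_0$ in (\ref{prot}) by arbitrary rational powers of $Z_\lambda$ and $Z_M$. A power of $Z_M$ only shifts $c$, and the proofs below hold for rational $c$. A power of $Z_\lambda$ cannot occur when $\Psi\neq0$, because the one-loop pole of $Z_\lambda$ contains $6e^4/\lambda$ \cite{Capri} and no other term is singular at $\lambda=0$. The definition thus covers every overall factor $Z_A^aZ_\lambda^bZ_M^c$ with rational exponents.

\subsection{Wave functions}

A free operator with $L$ scalars has the form
\[
\psi_{a_1\dots a_L}(\partial_1,\dots,\partial_L)\,\phi_{a_1}(x_1)\cdots\phi_{a_L}(x_L)\big|_{x_i=x}\;.
\]
The polynomial $\psi$ is harmonic in each argument and symmetric under simultaneous permutations of arguments and indices. Its coefficients may contain field strengths, which are spectators at $g=0$. Let $\psi_k$ be the part of degree $k_i$ in the $i$-th argument. We define the \emph{wave function} $f$ and a positive definite scalar product by
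\begin{equation}
f=\sum_k w_k\psi_k\;,\qquad \langle f,f'\rangle=\sum_k w_k^{-1}\,\bar f_k(\partial)f'_k\;,\qquad w_k=\prod_i2^{k_i}k_i!\;, \label{wf}
\end{equation}
where $\bar f$ has the conjugate coefficients and flavor indices are summed. Contracting the operator at $x=0$ with fields at $y_1,\dots,y_L$ gives a constant times $f(y_1/y_1^2,\dots,y_L/y_L^2)/\prod_iy_i^2$. Evaluating the operator $f'$ at $x=0$ on harmonic external fields whose product is $\bar f$ gives $\langle f,f'\rangle$.

\section{The bare action for the operators $(O^Y,V^X_\mu)$}

The content of this section is known in substance \cite{Capri,JO,CMW}. We include it to show that the operators allowed by our theorems are indeed protected.

Introduce sources $J\in\mathfrak s$ and $\Omega_\mu\in\mathfrak k$ through $M\to M+J$ and $D_\mu\to D_\mu+\Omega_\mu$. The action is then invariant under local $\mathfrak k$ transformations, with $\Omega_\mu$ as connection and $M+J$ transforming by conjugation. These transformations act linearly, commute with the BRST operator, leave $S_{\rm gf}$ unchanged and are respected by the regularization.

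The counterterm therefore depends on $\Omega_\mu$ only through covariant derivatives and the curvature $\Omega_{\mu\nu}$, and on $J$ only through $M+J$. Both $\Omega_{\mu\nu}$ and $M+J$ have dimension two. By the Slavnov-Taylor identity and the equation of the Nakanishi-Lautrup field, they can multiply only each other, the $O^Y$ or an Abelian field strength. Hence, to all orders,
\begin{equation}
\Sigma_0=S_0\big|_{D\to D+\Omega,\;M\to M+J}+\int d^4x\,\big[z_1(\Omega_{\mu\nu},F_{\mu\nu})+z_2(\Omega_{\mu\nu},\Omega_{\mu\nu})+z_3(M+J,M+J)\big]\;, \label{bare}
\end{equation}
where $S_0$ is the bare action without sources and the $z_i$ are bilinear forms. Differentiating with respect to the sources shows that $V^X_\mu$ and $\phi^TM\phi$ are protected, and that all the $O^Y$ are renormalized by $Z_M$.

In the $U(1)$ model, with the sources normalized as in \cite{Capri}, the loops depend on $A_\mu$ only through $A_\mu+\Omega_\mu/2e$. The Maxwell counterterm is then $\frac14(Z_A-1)(F_{\mu\nu}+\Omega_{\mu\nu}/2e)^2$. This reproduces their relations $Z_{\Omega\Omega}=1$ and $Z_{\Upsilon\Omega}=-(Z_A-1)/2e$, while their $Z_{JJ}$ is our $Z_M$.

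Finally, the energy-momentum tensor $T_{\mu\nu}$ is finite up to a constant and terms $(\partial_\mu\partial_\nu-\delta_{\mu\nu}\partial^2)O^Y$ \cite{EMT}. It is therefore protected as well.

\section{The $\zeta(3)$ term of the three-loop mixing matrix}

\subsection{The formula}

Set $g=0$ and take $\lambda$ on the line (\ref{line}). Consider the terms of order $\kappa^\ell\hat\lambda^n$, with $\ell,n\le3$, in $Z_M$, in $\hat\lambda_0$, in the wave function renormalization and in the part of $\mathcal Z$ independent of $M$. The Appendices show that all their coefficients are rational, with a single exception:
\begin{equation}
\mathcal Z\big|_{\kappa^3\hat\lambda^3}=-\frac{4\zeta(3)}{\varepsilon}\,\mathcal W+\text{rational poles}\;,\qquad \mathcal W=\sum_{i<j<k}W_{ijk}\,\Phi_{ijk}\;. \label{main}
\end{equation}
The corresponding term of the anomalous dimension is $12\zeta(3)(\kappa\hat\lambda)^3\mathcal W$. The matrix $\mathcal W$ is rational and preserves the number of fields. The sum runs over the triples of scalars.

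The factor $\Phi$ acts on the three flavor indices and obeys
\begin{equation}
\Phi\geq N+2\;. \label{Phipos}
\end{equation}
The factor $W$ acts on the three arguments of the wave function. With $u=\frac12(1,i,0,0)$, it is given by
\begin{equation}
\langle f,Wf'\rangle=\int_{O(4)}dR\;\prod_{i=1}^3\oint_{|t_i|=1}\frac{dt_i}{2\pi i\,t_i}\;\overline{f(y_1,y_2,y_3)}\,f'(y_1,y_2,y_3)\;,\qquad y_i=R\,(t_iu+\bar u)\;, \label{W}
\end{equation}
where $dR$ is the normalized Haar measure. In particular, $W$ is positive semidefinite.

\subsection{The kernel}

Call a complex line $\{x+tw\}\subset\mathbb C^4$ \emph{null} if $w^2=0$. We claim that $Wf=0$ if and only if $f$ vanishes whenever its three arguments lie on a null line.

The points in (\ref{W}) lie on a null line, so the condition is sufficient. Conversely, if $Wf=0$, then $f$ vanishes at all these points. Being a polynomial, it still vanishes for complex $t_i$ and $R\in O(4,\mathbb C)$. A null line with $x\cdot w\ne0$ can be reparametrized so that $x^2=0$ and $x\cdot w=\frac12$. By Witt's theorem it is then an image of $\{\bar u+tu\}$ under $O(4,\mathbb C)$. Such lines are dense among all null lines, which proves the claim.

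Now take $y_1=y_2=x$. If $Wf=0$, the harmonic polynomial $f(x,x,\cdot)$ vanishes on the cone $(y_3-x)^2=0$. Each of its homogeneous components around $x$ is then harmonic and divisible by $(y_3-x)^2$, and so is zero. Thus
\begin{equation}
Wf=0\quad\Longrightarrow\quad f(x,x,y_3)=0\ \text{ for all }x,y_3\;. \label{core}
\end{equation}

\subsection{Checks against known results}

The following three comparisons test the normalization, the derivative dependence and the kernel. They use the eigenvalues of $\Phi$ found in Appendix B.3.
\begin{itemize}
\item Without derivatives, $W=1$. For $N=1$ one has $\Phi=27$ and $\lambda=3\hat\lambda$, so $\phi^4$ receives $48\zeta(3)(\kappa\lambda)^3$. This is the derivative of the known term $12\zeta(3)\kappa^3\lambda^4$ of the $\beta$ function.

\item The dimension six scalar in the traceless $[2,2]$ representation of $O(N)$ has wave functions of the form $(y_1-y_2)\cdot(y_3-y_4)$. For the triple $(123)$ these decompose into polynomials like $(y_1-y_2)_\mu$ and $(y_1-y_2)\cdot y_3$. On both, (\ref{wf}) and (\ref{W}) give $W=\frac14$, while $\Phi=N+5$. The four triples add up to $\mathcal W=N+5$. The anomalous dimension thus contains $\frac{4N+20}{9}\zeta(3)(3\kappa\hat\lambda)^3$, in agreement with eq.~(13) of \cite{HHKR}.

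\item The operator $\phi_{[a}\partial_{[\mu}\phi_b\partial_{\nu]}\phi_{c]}$ has wave function $(y_1-y_3)\wedge(y_2-y_3)$, which vanishes on every line. Its dimension at the $O(3)$ fixed point, eq.~(15) of \cite{HHKR}, has indeed no $\zeta(3)$ at order $\varepsilon^3$.
\end{itemize}

\section{Algebraic characterization of the protected operators}

\subsection{Terms with three or more scalars}

\begin{theorem}\label{T1}
Let $\mathcal O$ be protected, and let $f$ be the wave function of the part of its free limit with $L\geq3$ scalars. Then $f$ vanishes whenever three of its arguments lie on a null line, and whenever two of them coincide. In particular, no monomial of this part contains two undifferentiated scalars.
\end{theorem}

\begin{proof}
Set $g=0$, so that $Z_g=1$, and take $\lambda$ on the line (\ref{line}). Expand (\ref{prot}) in the $[\mathcal E_j]$ and keep the terms of degree $c$ in $M$, with $M$ rational. The counterterm $\mathcal L$ has no component along the basis elements with $L\ge3$ scalars.

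Along these elements, consider the simple pole of order $\kappa^3\hat\lambda^3$. It is a sum of products of coefficients of $\mathcal O$, $Z_M$, $\hat\lambda_0$ and $\mathcal Z$. By Section 4.1 all these products are rational, except the one in which the $\zeta(3)$ term of (\ref{main}) acts on the free limit. Finiteness therefore requires
\[
-4\zeta(3)\,\mathcal Wf+r=0\;,
\]
where $r$ and $\mathcal Wf$ have components in $\mathbb Q(i)$. Since $\zeta(3)$ is irrational \cite{Apery}, $\mathcal Wf=0$.

Each term $W_{ijk}\Phi_{ijk}$ is positive semidefinite, so each of them annihilates $f$. By (\ref{Phipos}), $W_{ijk}f=0$ for every triple, and Section 4.2 applies. Finally, $f(0,0,y_3,\dots)=0$ says that no monomial has two undifferentiated scalars. As rational matrices are dense in $\mathfrak s$, the conclusion holds for all $M$.
\end{proof}

Only the vanishing at coincident points will be used below. For $c=0$, this property already follows from the one-loop positivity of \cite{KWP}, with no assumption on the coefficients. Indeed, let $\sigma_{ij}$ exchange two flavor indices and let $\tau_{ij}=\delta_{a_ia_j}\delta_{b_ib_j}$. The one-loop anomalous dimension is
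\[
\kappa\hat\lambda\sum_{i<j}P_{ij}(1+\sigma_{ij}+\tau_{ij})\;,
\]
where, for homogeneous $f$, $\langle f,Pf\rangle$ is the mean of $|f(y,y)|^2$ over the unit sphere. For $c=0$ this matrix must annihilate $f$. Since $f(y,y,\dots)$ is symmetric in the two flavors, it must vanish.

\subsection{Terms with two scalars}

We shall use a standard fact about the free theory \cite{Dolan}. Every scalar bilinear is a sum of total derivatives of the twist-two operators
\[
J_s^X=X_{ab}\,\phi_a(n\cdot\partial)^s\phi_b+\text{total derivatives}\;,\qquad n^2=0\;,\quad X^T=(-1)^sX\;.
\]
The only linear relations among these derivatives are the conservation laws for $s\ge1$. The same holds for the derivatives of the symmetric traceless twist-two currents of the free Maxwell field.

Let $\Psi_2$ be the part of the free limit of a protected operator with two scalars and no field strength. We show that
\begin{equation}
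\Psi_2\ \text{is a combination of } O^Y,\ V^X_\mu\ (X\in\mathfrak k),\ T_{\mu\nu}\ \text{and their derivatives,} \label{two}
\end{equation}
where these operators are taken at zero coupling and without field strengths.

Set $g=0$. Through two loops, operators with more fields do not mix into bilinears. A graph with $\ell$ loops and $n$ vertices changes the number of fields by $2(n-\ell)$. The only candidate which is not scaleless is therefore the two-loop graph in which three legs of the operator end on one vertex. It turns three fields carrying $k$ derivatives into one field carrying $k+2$ derivatives and at most $k$ free indices. The result is proportional to $\partial^2\phi$ and has no bilinear part on shell.

Let $s$ be the highest spin in $\Psi_2$. If $s=0$ there is nothing to prove, so let $s\geq1$ and work modulo derivatives of lower spins. Then $J_s^X$ has no one-loop pole, and the only pole of order $\kappa\hat\lambda$ comes from
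\[
M_0=M+\frac{\kappa\hat\lambda}{\varepsilon}\,(2M+{\rm tr}\,M)+\dots
\]
This map is diagonalizable with the positive eigenvalues $2$ and $N+2$. It therefore annihilates no nonzero polynomial of degree $c\neq0$ in $M$. Hence $c=0$.

At two loops, the anomalous dimension is
\begin{equation}
(\gamma_sX)_{ab}=\kappa^2\left[\frac1{12}(\Lambda X+X\Lambda)_{ab}-\frac{\lambda_{acde}\lambda_{bfde}X_{cf}}{s(s+1)}\right],\qquad\Lambda_{ab}=\lambda_{acde}\lambda_{bcde}\;. \label{gs}
\end{equation}
This is the classical result of \cite{WK}, with general flavor factors attached to its two graphs. Finiteness requires $\gamma_sX=0$. On the line (\ref{line}),
\[
\gamma_s=(\kappa\hat\lambda)^2\left[\frac{N+2}{2}-\frac{C}{s(s+1)}\right],
\]
with $C=3(N+2)$, $N+6$ and $N+2$ for $X$ proportional to the identity, symmetric traceless and antisymmetric, respectively. Taking the parity of $s$ into account, the only zeros are $s=2$ with $X\propto1$, and $s=1$.

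In the first case we subtract derivatives of the protected operator $T_{\mu\nu}$, which lowers $s$. In the second case, let $X\cdot\lambda$ be the variation of the coupling tensor under $X$. For antisymmetric $X$,
\[
|X\cdot\lambda|^2=4\,{\rm tr}(X^T\Lambda X)-12\,\lambda_{acde}\lambda_{bfde}X_{ab}X_{cf}=\frac{24}{\kappa^2}\,{\rm tr}(X^T\gamma_1X)\;.
\]
Thus $X\cdot\lambda=0$ for all $\lambda\in\mathcal Q$. Since $X$ commutes with $G$ by gauge invariance, $X\in\mathfrak k$. This proves (\ref{two}).

\subsection{The particles created by protected operators}

Write $\phi=v+\chi$, where $v$ is now the vacuum vector. As the couplings tend to zero at fixed $v$, the field $\chi$ describes the Higgs particles and the would-be Goldstone modes, that is, the longitudinal gauge bosons. The leading overlap of an operator with these states is the term of $\Psi$ which is linear in $\chi$ and free of field strengths.

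\begin{theorem}\label{T2}
For a protected operator of any dimension and spin, this linear term is that of a combination of $O^Y$ $(Y\in\mathfrak s)$, $V^X_\mu$ $(X\in\mathfrak k)$ and their derivatives. A mode $\chi\propto w$ is created at leading order by some protected operator if and only if $w$ is not orthogonal to $\mathfrak sv+\mathfrak kv$.
\end{theorem}

\begin{proof}
By Theorem \ref{T1}, every monomial with $L\ge3$ scalars has at least two differentiated scalars, and so is at least quadratic in $\chi$. There is no term with a single scalar and no field strength, because there are no singlets. The bilinear terms are given by (\ref{two}). The canonical $T_{\mu\nu}$ is quadratic in $\chi$, while $O^Y$ and $V^X_\mu$ have the linear terms $(Yv)\cdot\chi$ and $(Xv)\cdot\partial_\mu\chi$. This gives the first statement and the necessity of the condition. Its sufficiency follows from Section 3.
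\end{proof}

A gauge generator $\xi$ has the Goldstone direction $\xi v$. This is orthogonal to $\mathfrak sv$, since $Y\xi$ is antisymmetric. Its longitudinal gauge boson is therefore created by a protected operator exactly when $(\xi v)\cdot(Xv)\neq0$ for some $X\in\mathfrak k$.

The criterion holds for the $U(1)$ model, and for $SU(2)$ with one doublet, where $\mathfrak k$ is the custodial algebra of \cite{SU2}. For $SU(2)$ with two doublets and the most general potential, $\mathfrak k=0$. The gauge bosons of that model have gauge invariant interpolating operators, but no protected operator of any dimension creates their longitudinal modes at leading order.

\subsection{The $U(1)$ Higgs model}

In the Abelian model we can go beyond the linear terms.

\begin{theorem}\label{T3}
In the $U(1)$ Higgs model, let $\mathcal O$ be a protected operator whose free limit $\Psi$ contains no field strength. Then $\Psi$ is a linear combination of $1$, $\varphi^*\varphi$, $V_\mu$ and their derivatives.
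\end{theorem}

\begin{proof}
We use the one-loop mixing of order $e^2$ in which two scalars turn into two photons. It comes only from closing two legs $\varphi_A$, $\varphi^*_B$ of the operator into a loop, where $A,B$ label traceless derivatives. With no photon attached, this loop is scaleless. With one photon it is proportional to $\partial_\nu F_{\nu\mu}$, and on shell it gives back two scalars. Hence the terms of $\mathcal O$ which vanish at $e=0$ do not contribute to this mixing at order $e^2$.

With two photons attached, the pole of the loop defines a linear map $\mathcal C$ from scalar bilinears to photon bilinears, which commutes with derivatives. Neither $\mathcal L$ nor the $Z$ factors multiplying $\Psi$ produce two photons. Finiteness therefore requires
\begin{equation}
\sum_{A,B}\mathcal C(\varphi_A\varphi_B^*)\,\frac{\partial^2\Psi}{\partial\varphi_A\,\partial\varphi^*_B}=0\;. \label{conv}
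\end{equation}

The map $\mathcal C$ vanishes on odd spins by charge conjugation, and on spin zero by power counting. For even $s\ge2$ it sends $J_s$ to the photon current of spin $s$, modulo derivatives of lower spins. The coefficient is a moment of the splitting function of a photon into two scalars, which is proportional to $x(1-x)$ \cite{KR}:
\[
\int_0^1dx\,x^{s-1}\,x(1-x)=\frac1{(s+1)(s+2)}\neq0\;.
\]
The derivatives of the two currents obey the same linear relations. Looking at the highest even spin present, we conclude that a bilinear annihilated by $\mathcal C$ contains no even spin $s\ge2$.

Suppose that $\Psi$ has a part $\Psi'$ with at least four scalars. In $\sum_{A,B}\varphi_A\varphi^*_B\,\partial^2\Psi'/\partial\varphi_A\partial\varphi^*_B$, regard the second derivative as a polynomial in independent variables. Let $\mathcal B$ be the bilinear multiplying any one of its monomials. By (\ref{conv}), the part of $\mathcal B$ symmetric in $A,B$ has the form $P(\partial)(\varphi^*\varphi)$ for some polynomial $P$.

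By Theorem \ref{T1}, the wave function of $\mathcal B$ vanishes at coincident points. The antisymmetric part does so automatically, hence so does the symmetric part. This means that $P(-\partial)(y^2)^{-2}=0$ for $y\ne0$. In momentum space, $P(-ip)\ln p^2$ would be a polynomial, so $P=0$.

It follows that $\partial^2\Psi'/\partial\varphi_A\partial\varphi^*_B$ is antisymmetric in $A,B$. The third derivative
\[
\frac{\partial^3\Psi'}{\partial\varphi_A\,\partial\varphi^*_B\,\partial\varphi_C}
\]
is then antisymmetric in $A,B$ and symmetric in $A,C$. A tensor with these two symmetries vanishes. But every monomial of $\Psi'$ contains at least two fields $\varphi$ and two fields $\varphi^*$, so $\Psi'=0$.

Thus $\Psi$ is at most bilinear, and (\ref{two}) applies. The terms of spin two are excluded by (\ref{conv}).
\end{proof}

The theorem applies in particular to every polynomial in $O$, $V_\mu$ and their derivatives with rational coefficients and a nonzero free limit. The operators $F_{\mu\nu}$ and $T_{\mu\nu}$ are protected but are not covered by it, because their free limits contain the field strength.

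\section{Conclusion}

The algebraic determination of the $Z$ factors found in \cite{Capri} singles out $(O,V_\mu)$ among all the operators built from the Higgs field, whatever their dimension and spin. For a general gauge group, Theorem \ref{T2} says for which particles the same construction is available: the answer depends only on the subspace $\mathfrak sv+\mathfrak kv$. Although protection is a property of the whole perturbative series, three loops suffice to reach these conclusions.

The results have three limitations. First, terms of the free limit which contain field strengths are constrained by Theorem \ref{T1} but are not fully classified. Second, nothing is claimed about operators whose free limit vanishes, such as $\lambda O^2$. The scalar operators of dimension four are renormalized by derivatives of the $Z$ factors with respect to the couplings \cite{KSZ}, which is a different mechanism from (\ref{prot}). Third, for $c\ne0$ we assumed rational coefficients. The same proof works over any field of coefficients not containing $\zeta(3)$.

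\appendix

\section{Graphs with rational counterterms}

At $g=0$ and up to order $\kappa^3\hat\lambda^3$, the one-particle irreducible graphs have at most three loops and at most four vertices, including that of the operator. Such a graph has the tetrahedron as a minor only if it is the tetrahedron itself. This requires three scalar legs of the operator and three quartic vertices. It does not occur in $Z_M$, in the wave function renormalization, or in $\hat\lambda_0$ up to order $\hat\lambda^3$. We show that all the other graphs have rational counterterms, for any polynomial numerator with rational coefficients.

It is enough to consider two-connected graphs. If such a graph has no tetrahedron minor, it is a series-parallel network between the two ends of any of its lines \cite{Duffin}. Differentiate it with respect to the external momenta until it diverges logarithmically. Then set these momenta to zero and let an auxiliary momentum flow between the ends of one line.

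The $R^*$ operation \cite{Rstar} expresses the counterterm through this massless propagator integral and through the integrals and counterterms of minors of the graph. These minors again have no tetrahedron minor. All the integrals are therefore evaluated by repeated use of the one-loop formula. Each equals a rational function of $\varepsilon$ times a product, with one factor per loop, of
\[
G_{ab}=\frac{\Gamma(1-(1+a)\eta)\,\Gamma(1-(1+b)\eta)\,\Gamma(1+(1+a+b)\eta)}{\Gamma(1+a\eta)\,\Gamma(1+b\eta)\,\Gamma(1-(2+a+b)\eta)}\;,\qquad\eta=\frac\varepsilon2\;.
\]
The integers $a,b$ count the loops of the two subnetworks and do not depend on the numerator. Expanding,
\[
\ln G_{ab}=-\gamma_E\,\eta-\tfrac12\zeta(2)\,\eta^2+O(\eta^3)\;.
\]
The first two terms are independent of $a,b$. They can be absorbed in the renormalization scale, which leaves minimal counterterms unchanged \cite{CKT}. Irrational numbers then first appear at relative order $\varepsilon^3$. Since an $\ell$-loop integral or counterterm has poles of order at most $\ell$, they do not reach the poles for $\ell\le3$. The claim follows by induction on $\ell$.

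Passing to the basis $\mathcal E_i$ involves only trace subtractions, the equation of motion and products of these counterterms. These steps preserve rationality. The part of the tetrahedron proportional to $\partial^2\phi$ contributes on shell only at order $\hat\lambda^4$.

\section{The tetrahedron}

\subsection{Reduction to a series}

Three legs of the operator, placed at the origin, end on vertices $y_1,y_2,y_3$, which are joined in a triangle. Each vertex carries one external field. Let $f'$ be the wave function of the three legs. Take harmonic external fields whose product $\bar f$ has the same total degree as $f'$. We may assume that $f$ and $f'$ have rational coefficients. With $t_i=y_i^2$ and $y_{ij}=y_i-y_j$, the graph is
\begin{equation}
-\hbar^3\hat\lambda^3\,\Phi\,\omega^6\int\frac{d^dy_1\,d^dy_2\,d^dy_3\;\mathcal N(y)}{(t_1t_2t_3\,y_{12}^2y_{23}^2y_{31}^2)^{1-\varepsilon/2}}\;,\qquad\omega=\frac{\Gamma(1-\varepsilon/2)}{4\pi^{2-\varepsilon/2}}\;. \label{graph}
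\end{equation}
The numerator has coefficients rational in $\varepsilon$, and at $\varepsilon=0$ it is
\[
\mathcal N=\bar f(y_1,y_2,y_3)\,f'(y_1/t_1,y_2/t_2,y_3/t_3)\;.
\]
As an infrared regulator, we confine the vertices to the unit ball. The area of the unit sphere is $1/((d-2)\omega)$. The angular integrations thus leave a factor $\omega$ per loop, whose dependence on $\varepsilon$ is absorbed in the renormalization scale.

In the sector $t_1<t_2<t_3$, put $x=t_1/t_2$ and $z=t_2/t_3$, and expand the three lines of the triangle in Gegenbauer polynomials \cite{CKT}. The angular integrations give
\[
\frac{dt_3}{t_3}\,\frac{dx}{x}\,\frac{dz}{z}\;t_3^{3\varepsilon/2}\,z^{\varepsilon/2}\sum_{p,q}c_{pq}(\varepsilon)\,x^pz^q\;,
\]
where the $c_{pq}$ are rational functions, regular at $\varepsilon=0$.

We have $p\geq1$, because a traceless derivative of order $k$ on the line from $0$ to $y_1$ survives the angular integration only if it is accompanied by $k$ powers of $y_1$. Moreover, $|p-q|$ is bounded, because $\mathcal N$ contains finitely many spherical harmonics. Hence only finitely many terms have $q\le0$, and they contribute rational functions of $\varepsilon$.

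The terms with $q=0$ contain the subdivergence of the triangle $(0,y_1,y_2)$. Its counterterm is rational, and the remaining graph is the integral of a power over one vertex. The subtraction is therefore rational too. The subgraphs containing all four vertices leave massless tadpoles, which vanish.

The rest of the series converges and is continuous at $\varepsilon=0$, since the triangle $(y_1,y_2,y_3)$ has no divergence. Up to rational poles, the subtracted graph is thus
\begin{equation}
-(\kappa\hat\lambda)^3\,\Phi\;\frac{2}{3\varepsilon}\sum_{\rm sectors}\ \sum_{p,q\ge1}\frac{c_{pq}(0)}{pq}\;. \label{series}
\end{equation}
Here $c_{pq}(0)$ is normalized as the coefficient of $x^pz^q$ in the angular mean of $t_1t_2t_3\,\mathcal N/(y_{12}^2y_{23}^2y_{31}^2)$.

\subsection{The coefficient of $\zeta(3)$}

We can now work in four dimensions. The mean of $\mathcal N$ over simultaneous rotations of the $y_i$ is a polynomial in the $y_{ij}^2$ and a Laurent polynomial in the $t_i$. It has rational coefficients and is homogeneous of degree zero. Since (\ref{series}) is linear in $\mathcal N$, we treat its monomials separately. With the Chebyshev polynomials $U_n$,
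\[
\frac1{y_{ij}^2}=\frac1{\sqrt{t_it_j}}\sum_{n\ge1}\Big(\frac{t_<}{t_>}\Big)^{n/2}U_{n-1}(\cos\theta_{ij})\;.
\]
The angular mean of $U_{n-1}(\cos\theta_{12})\,U_{n'-1}(\cos\theta_{23})\,U_{n''-1}(\cos\theta_{31})$ is $\delta_{nn'}\delta_{nn''}/n$.

If a monomial contains some $y_{ij}^2$, that side of the triangle becomes a polynomial. The sum over $n$ is then finite, and the contribution is rational.

The other monomials are $t_1^{m_1}t_2^{m_2}t_3^{m_3}$ with $m_1+m_2+m_3=0$. In the sector $t_1<t_2<t_3$ they give $\sum_nx^{n+m_1}z^{n-m_3}/n$. Together with the reversed sector, they contribute to (\ref{series}) a rational number plus the sum, over all large enough $n$, of
\[
r(n)=\frac1{n(n+m_1)(n-m_3)}+\frac1{n(n-m_1)(n+m_3)}\;.
\]
If $m\neq0$, then $r$ has at most double poles, all at integers. Its residues add up to zero, since $r=O(n^{-3})$. The coefficients of its double poles also add up to zero, since $r$ is odd. The sum therefore telescopes to a rational number. If $m=0$, each of the six sectors gives $\zeta(3)$.

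The double sum in (\ref{series}) thus equals $6\zeta(3)\,\mathcal N_0$ plus a rational number, where $\mathcal N_0$ is the constant term in the $t_i$ of the averaged numerator at $y_{12}^2=y_{23}^2=y_{31}^2=0$.

To compute $\mathcal N_0$, we may evaluate the averaged numerator on any complex configuration with these invariants. Since $u^2=0$ and $u\cdot\bar u=\frac12$, the points $y_i=t_iu+\bar u$ satisfy
\[
y_i^2=t_i\;,\qquad y_{ij}^2=0\;,\qquad y_i/t_i=\bar y_i\quad\text{for }|t_i|=1\;.
\]
For such points, and for their images under real rotations, $\mathcal N=\overline{f(\bar y)}\,f'(\bar y)$. The constant term is the mean over the three unit circles. The resulting distribution of points is invariant under $y\to\bar y$, so $\mathcal N_0$ is the right hand side of (\ref{W}). Inserting it in (\ref{series}) gives (\ref{main}).

\subsection{The flavor factor}

Let the label $0$ denote the flavor running around the triangle. On the line (\ref{line}),
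\[
\Phi={\rm tr}_0\prod_{i=1}^3(1+\sigma_{0i}+\tau_{0i})\;.
\]
For each of the three pairs $\alpha=\{i,j\}$, let $|\alpha\rangle$ be the map sending a vector $w$ to $\delta_{a_ia_j}w_{a_k}$. Let $\pi$ be a cyclic permutation of the three flavors. Expanding the trace,
\begin{equation}
\Phi=N+6+2\sum_{i<j}\sigma_{ij}+\pi+\pi^{-1}+\sum_{\alpha,\beta}(1+\delta_{\alpha\beta})\,|\alpha\rangle\langle\beta|\;.
\end{equation}
The last sum is positive semidefinite and vanishes on traceless tensors. The other terms add up to $N+14$, $N+5$ and $N+2$ on symmetric, mixed and antisymmetric tensors, respectively. This proves (\ref{Phipos}).

\end{document}
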